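# Tests of CP Symmetry with Octet Baryons from Three-Gluon Annihilation of $J/\psi$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CP-odd form factor $H_T$ of $J/\psi\to B\bar B$ has so far been interpreted through one virtual photon coupled to the baryon electric dipole moment (EDM). We calculate the contribution of quark chromo-dipole moments to the dominant decay mechanism, three-gluon annihilation, at leading twist and leading order in $\alpha_s$. The hard kernel has a closed form, and the strong coupling and wave-function normalizations cancel in its ratio to the CP-even amplitude. For $\Lambda\bar\Lambda$ the new term is about 500 times the photon term. Existing BESIII data then give $|\tilde d_s|<3.3\times10^{-16}$ cm for the strange-quark chromo-dipole moment, 40 times below the best published bound from hyperon pairs. If this moment is the source of CP violation, the EDM form factors of $\Lambda$, $\Sigma^+$ and $\Xi^-$ at the $J/\psi$ mass are below $2.0$, $1.5$ and $11\times10^{-20}\,e\,$cm. One year at a super tau-charm facility (STCF) would gain another factor of 25. We also derive a model-independent limit on the precision of the photon method. It shows that the published conversion of $H_T$ to $e\,$cm lacks a factor $4\pi\alpha$, and correcting this raises our improvement from 40 to about 460.

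## I. Introduction

The baryon asymmetry of the Universe calls for CP violation beyond the Standard Model, and EDMs are among its cleanest probes. Hyperons give access to the strange quark, but their short lifetimes make spin precession difficult. The only such bound is $|d_\Lambda|<1.5\times10^{-16}\,e\,$cm from Fermilab [1].

He, Ma and McKellar proposed to use spin correlations in $J/\psi\to\Lambda\bar\Lambda$ instead [2]. The method was developed in [3] and turned into a full angular analysis in [4]. Du, He, Ma and Du [5] treated the whole octet. They projected EDM bounds of $\mathcal O(10^{-18})\,e\,$cm at BESIII and $\mathcal O(10^{-19})\,e\,$cm at STCF, and related them to quark dipole moments with the static quark model. BESIII has since measured $H_T$ and quoted $|d_\Lambda|<7.0\times10^{-19}\,e\,$cm [6].

The decay probes the EDM form factor at $q^2=m_{J/\psi}^2$, where the static relations do not apply. Chen, He, Ma and Tong [7] calculated this form factor in perturbative QCD and found it smaller by three orders of magnitude. Their bound on the strange chromo-dipole moment (CDM) is $|\tilde d_s|\lesssim1.4\times10^{-14}$ cm. The calculation was extended to $\Sigma$ and $\Xi$ in [8], and to the whole octet for quark EDMs, with rescattering, in [9].

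In all of these works CP violation enters through $J/\psi\to\gamma^*\to B\bar B$. Reference [7] remarks that a CDM can also act in the strong decay and that collinear factorization could be used to estimate the effect, but leaves it out. We carry out that calculation, building on the CP-even amplitude of [10–12]. We find that:

- Three-gluon annihilation gives $H_T/G_1=\sum_q\kappa_B^q f_q$, where $G_1$ is the measured CP-even form factor and $f_q=\tilde d_q/g_s$. The coefficients follow from Eq. (12) and are listed in Table I.
- The BESIII data imply $|\tilde d_s|<3.3\times10^{-16}$ cm. The resulting bounds on hyperon EDM form factors are 40 times stronger than those of [8] under the same hypothesis, as shown in Table II.
- The precision of any measurement through the photon is limited by Eq. (5). The errors on $d_\Lambda$ quoted in [6] are below this limit. With the factor $4\pi\alpha$ restored, that measurement reads $|d_\Lambda|<7.6\times10^{-18}\,e\,$cm.

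Section II sets the notation and derives the precision limit. Section III derives the form factors, Section IV gives the bounds, and Section V concludes. The charm-quark line and the convolution integrals are worked out in the appendices. We do not address the P-violating observables of [5].

## II. Theoretical setup

Let $M=m_{J/\psi}$, and let $p,\bar p$ be the baryon and antibaryon momenta with $q=p+\bar p$. As in [5], the decay amplitude is $\epsilon_\mu\mathcal A^\mu$ with

$$
\mathcal A^\mu=\bar u(p)\Big[\gamma^\mu F_V+\frac{i\sigma^{\mu\nu}q_\nu}{2m_B}H_\sigma+\gamma^\mu\gamma_5F_A+\sigma^{\mu\nu}q_\nu\gamma_5H_T\Big]v(\bar p).\tag{1}
$$

The magnetic and electric combinations are $G_1=F_V+H_\sigma$ and $G_2=F_V+M^2H_\sigma/4m_B^2$. We drop the weak form factor $F_A$. With $y_m=2m_B/M$ and $\beta=\sqrt{1-y_m^2}$, the width is

$$
\Gamma_{B\bar B}=\frac{M\beta}{24\pi}\Big(2|G_1|^2+y_m^2|G_2|^2+M^2\beta^2|H_T|^2\Big).\tag{2}
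$$

Define $g_V$ by $\langle0|\bar c\gamma^\mu c|J/\psi\rangle=g_V\epsilon^\mu$, so that $g_V=1.286\ {\rm GeV}^2$ [5]. One-photon exchange gives

$$
H_T^\gamma=\frac{eQ_cg_V}{M^2}\,d_B,\qquad 
\Gamma_{\mu\mu}=\frac{M}{12\pi}\Big(\frac{e^2Q_cg_V}{M^2}\Big)^2,\tag{3}
$$

where $Q_c=2/3$, $e^2=4\pi\alpha$, and $d_B$ is the EDM form factor at $q^2=M^2$. By Eqs. (2) and (3), the dipole amplitude alone would produce

$$
N_d=\tfrac12N_{\mu\mu}M^2\beta^3\,|d_B/e|^2\tag{4}
$$

baryon pairs in a sample containing $N_{\mu\mu}$ decays $J/\psi\to\mu^+\mu^-$.

This number limits every angular analysis. Let $\Omega$ denote all measured variables and $\varepsilon(\Omega)\le1$ the efficiency. The event density has the form

$$
n(\Omega)=\varepsilon\sum_a|A_a+d_BB_a|^2,
$$

where $a$ runs over unobserved spin states, including those of the beams. At $d_B=0$ the Cauchy–Schwarz inequality gives

$$
\frac{(\partial_{{\rm Re}\,d}\,n)^2+(\partial_{{\rm Im}\,d}\,n)^2}{n}
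=4\varepsilon\,\frac{|\sum_aA_a^*B_a|^2}{\sum_a|A_a|^2}\le4\sum_a|B_a|^2 .
$$

The integral of the left side is the sum of the Fisher informations for ${\rm Re}\,d_B$ and ${\rm Im}\,d_B$. The integral of the right side is $4bN_d/|d_B|^2$, where $b$ is the product of the branching fractions of the hyperon decays used. The Cramér–Rao inequality then gives, for unbiased estimators,

$$
\bar\sigma\equiv\big(\sigma_{\rm Re}^{-2}+\sigma_{\rm Im}^{-2}\big)^{-1/2}\ \ge\ \frac{e}{M\sqrt{2b\beta^3N_{\mu\mu}}}.\tag{5}
$$

Resolution, background and nuisance parameters can only increase the errors. The argument is the standard one behind optimal observables and the quantum Cramér–Rao bound [13]. The point here is that $G_{1,2}$, the decay parameters and the beam polarization all drop out. Once the photon method approaches this limit, a large gain at fixed luminosity requires a different CP-odd amplitude.

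## III. Form factors

We consider the quark EDMs $d_q$ and CDMs $f_q$ of [5]. Their signs are fixed by writing the photon and gluon vertices for an outgoing pair of total momentum $\ell$ as

$$
eQ_q\gamma^\mu+d_q\,\sigma^{\mu\nu}\ell_\nu\gamma_5,\qquad 
g_sT^a\big(\gamma^\mu+f_q\,\sigma^{\mu\nu}\ell_\nu\gamma_5\big).\tag{6}
$$

The CDM of [7,8] is $\tilde d_q=g_sf_q$, up to a sign convention that does not affect our bounds.

### A. $H_T$ from three-gluon annihilation

We use the standard collinear approximation [10–12]. The charm quarks are at rest with $m_c=M/2$, and light-quark and baryon masses are neglected in the hard amplitude. The baryon moves along $\hat z$. Gluon $i$ creates a quark of momentum $x_ip$ and an antiquark of momentum $y_i\bar p$, with $\sum x_i=\sum y_i=1$. Its momentum is $\ell_i=x_ip+y_i\bar p$, and $\ell_i^2=x_iy_iM^2$.

A color-singlet $C$-odd state needs three gluons, and the dipole operator conserves $C$. At order $\alpha_s^3$ each gluon must therefore create one of the three pairs. The two-gluon vertex of the dipole operator first enters at higher order. All diagrams have the same color factor, so the six orderings on the charm line add as in QED.

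**Light-quark currents.** In the Dirac representation take $u(p)=\sqrt{M/2}\,(\chi,\tau_z\chi)$ and $v(\bar p)=\sqrt{M/2}\,(-\tau_z\chi',\chi')$, with $\boldsymbol\tau$ the Pauli matrices. The massless Dirac equation gives

$$
\bar u\gamma^\mu v=M\chi^\dagger(0,\boldsymbol\tau_\perp)^\mu\chi',\qquad
\bar u\,\sigma^{\mu\nu}\ell_{i\nu}\gamma_5\,v=iM\,n_i^\mu\,\chi^\dagger\chi',\qquad n_i=x_ip-y_i\bar p.\tag{7}
$$

The ordinary vertex selects a transverse gluon and the dipole vertex selects a longitudinal one. Both currents are conserved. In the same basis, the $G_1$ and $H_T$ terms of Eq. (1) become

$$
\boldsymbol{\mathcal A}=M\chi^\dagger\big[G_1\boldsymbol\tau_\perp+iMH_T\,\hat z\big]\chi'.\tag{8}
$$

**Charm line.** Let $(i,j,k)$ be a permutation of $(1,2,3)$, and define

$$
D_i=x_i+y_i-2x_iy_i,\qquad t_i=\frac{2x_iy_i}{D_i},
$$

$$
K_j=\frac{x_iy_k+x_ky_i}{D_iD_k},\qquad L_i=t_i\,(1-t_jt_k).\tag{9}
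$$

Appendix A shows that the sum of the six orderings is proportional to $\boldsymbol\epsilon\cdot\mathbf T$. For three transverse polarizations $\mathbf e_i$, and for $\mathbf e_i$ replaced by $n_i$, one has respectively

$$
\begin{aligned}
\mathbf T&=\sum_jK_j\big[(\mathbf e_i\!\cdot\!\mathbf e_j)\mathbf e_k+(\mathbf e_j\!\cdot\!\mathbf e_k)\mathbf e_i-(\mathbf e_i\!\cdot\!\mathbf e_k)\mathbf e_j\big],\\
\mathbf T&=M L_i\,(\mathbf e_j\!\cdot\!\mathbf e_k)\,\hat z,
\end{aligned}\tag{10}
$$

with the same normalization. The kernel $K_j$ is the known CP-even one [11,12]. The kernel $L_i$ is the new ingredient.

**Baryon states.** In terms of the leading-twist distribution amplitudes (DAs) $\mathcal V,\mathcal A,\mathcal T$, the positive-helicity state has components [7,11]

$$
(\mathcal V+\mathcal A)|\!\downarrow\uparrow\uparrow\rangle+(\mathcal V-\mathcal A)|\!\uparrow\downarrow\uparrow\rangle-2\mathcal T|\!\uparrow\uparrow\downarrow\rangle .
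$$

We write the coefficient of the component in which quark $j$ is down as $x_1x_2x_3\,\psi_j(x)$. Reflection in the $xz$ plane sends $\uparrow\,\to\,\downarrow$ and $\downarrow\,\to-\!\uparrow$. The flipped components of the negative-helicity state therefore have coefficients $-\psi_j$. By charge conjugation, the antibaryon is described by the same functions of $y$ in the basis $\chi'$, up to an overall sign.

The gluon propagators cancel the factors $x_1x_2x_3\,y_1y_2y_3$. All convolutions thus become averages $\langle\cdots\rangle$ with the uniform measure on the $x$ and $y$ simplices.

Now substitute $\mathbf e_i\to\boldsymbol\tau_{i\perp}$ in Eq. (10). With $\tau^\pm=(\tau_x\pm i\tau_y)/2$ one has $\boldsymbol\tau_{j\perp}\!\cdot\boldsymbol\tau_{k\perp}=2(\tau_j^+\tau_k^-+\tau_j^-\tau_k^+)$. The spin-raising part of the $x$ component of the square bracket is then $4\tau_i^+\tau_j^-\tau_k^+$. Matching to Eq. (8) and using the $x\leftrightarrow y$ symmetry of the kernels gives

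$$
G_1=-4\mathcal N\sum_j\langle K_j\,\psi_j(x)\psi_j(y)\rangle,\qquad
H_T^{ggg}=4\mathcal N\sum_if_i\,\langle L_i\,\psi_j(x)\psi_k(y)\rangle.\tag{11}
$$

The common factor $\mathcal N$ contains $\alpha_s^3$, $g_V$, the color factor and any identical-quark factor. It cancels in the ratio:

$$
\boxed{\ \frac{H_T^{ggg}}{G_1}=-\frac{\sum_if_i\,\big\langle t_i(1-t_jt_k)\,\psi_j(x)\psi_k(y)\big\rangle}{\sum_j\big\langle K_j\,\psi_j(x)\psi_j(y)\big\rangle}\equiv\sum_q\kappa_B^q\,f_q\ }\tag{12}
$$

Here $f_i$ is the CDM of the $i$th valence quark, and each $i$ is counted once.

The new kernel has a definite sign. Put $u_i=(1-x_i)/x_i$ and $v_i=(1-y_i)/y_i$. Then $t_i=2/(u_i+v_i)\le(u_iv_i)^{-1/2}$. Since $(1-x_j)(1-x_k)-x_jx_k=x_i\ge0$, we have $u_ju_k\ge1$, and likewise $v_jv_k\ge1$. Hence $0\le L_i\le t_i$. Appendix B shows that $\langle t_i\rangle$ and $\langle K_j\rangle$ are finite, so Eq. (12) has no endpoint divergence for bounded $\psi_j$.

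For asymptotic SU(6) DAs, $\psi\propto(1,-1,0)$ for $\Lambda(uds)$ and $\psi\propto(1,1,-2)$ for $\Sigma^+(uus)$ and $\Xi^-(ssd)$. Equation (12) reduces to

$$
\frac{H_T^{ggg}}{G_1}=\frac{\langle L\rangle}{2\langle K\rangle}\times
\Big\{f_s,\ \ \tfrac13(4f_u-f_s),\ \ \tfrac13(4f_s-f_d)\Big\}\tag{13}
$$

for $\Lambda$, $\Sigma^+$ and $\Xi^-$, with $\langle L\rangle/2\langle K\rangle\simeq0.19$. These are the familiar quark-model spin weights, which checks the spin algebra.

### B. $H_T$ from two gluons and a photon

Replacing the dipole gluon by a photon changes only the couplings and the color factor. On a color singlet, $T_j^aT_k^a=-2/3$ and $d^{abc}T_1^aT_2^bT_3^c=10/9$. The charm trace supplies $\delta^{ab}/2$ for $gg\gamma$ and $d^{abc}/4$ for $ggg$. The ratio of color factors is $(-1/3)/(5/18)=-6/5$, as for the CP-even amplitude [14]. Quark EDMs are therefore included in Eq. (12) by

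$$
f_q\ \to\ f_q-\frac{4\alpha}{5\alpha_s}\,\frac{d_q}{e}.\tag{14}
$$

This term has the same order in the couplings as the one-photon term of [7–9].

### C. Numerical coefficients

Appendix B evaluates Eq. (12) for DAs that include the first conformal moments. Our central input is the lattice determination at 2 GeV [15], as quoted in [7,8]. For $\Lambda$ we also use the asymptotic DA and the sum-rule DA of [11].

**Table I.** Coefficients of Eq. (12). The intervals come from bounding one small integral, Eq. (B4). They do not include higher-order corrections. The last column refers to each of $u,d$ for $\Lambda$, and to the light flavor of $\Sigma^\pm$ or $\Xi^{0,-}$.

| Baryon | DA | $\kappa_B^s$ | $\kappa_B^{u,d}$ |
|---|---|---|---|
| $\Lambda$ | lattice | $0.298\pm0.015$ | $0.026\pm0.004$ |
| $\Lambda$ | asymptotic | $0.193\pm0.015$ | $0$ |
| $\Lambda$ | sum rules | $0.405\pm0.022$ | not evaluated |
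| $\Sigma$ | lattice | $-0.063\pm0.005$ | $0.293\pm0.020$ |
| $\Xi$ | lattice | $0.341\pm0.020$ | $-0.026\pm0.005$ |

Across the three DAs, $\kappa_\Lambda^s$ changes by a factor of two. The corresponding one-photon coefficient changes by a factor of nine [7].

## IV. Results

### A. Experimental inputs

From $10^{10}$ $J/\psi$ decays, BESIII obtains for $\Lambda\bar\Lambda$ [6]

$$
\begin{aligned}
{\rm Re}\,H_T&=(-1.4\pm1.4\pm0.2)\times10^{-6}\ {\rm GeV}^{-1},\\
{\rm Im}\,H_T&=(1.3\pm1.2\pm0.4)\times10^{-6}\ {\rm GeV}^{-1}.
\end{aligned}\tag{15}
$$

The phase convention takes $G_1$ real. Equation (2) and the measured width give $G_1=1.61\times10^{-3}$, the value fixed in such fits [16]. The same table in [6] lists

$$
{\rm Re}\,d_\Lambda=(-3.1\pm3.2\pm0.5)\times10^{-19}\,e\,{\rm cm},\qquad
{\rm Im}\,d_\Lambda=(2.9\pm2.6\pm0.6)\times10^{-19}\,e\,{\rm cm}.
$$

These statistical errors give $\bar\sigma=2.0\times10^{-19}\,e\,$cm. However, with $N_{\mu\mu}=6.0\times10^8$, $\beta=0.693$ and $b=0.641^2$ [17], Eq. (5) requires

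$$
\bar\sigma\ge5.0\times10^{-19}\,e\,{\rm cm}\tag{16}
$$

even for a perfect detector.

The discrepancy lies in the conversion. In Eq. (3), one factor of $e$ is explicit and a second is contained in the unit $e\,$cm. Hence

$$
H_T^\gamma=4\pi\alpha\times4.53\times10^{12}\ {\rm GeV}^{-1}\ \frac{d_B}{e\,{\rm cm}}.\tag{17}
$$

The published pairs $(H_T,d_\Lambda)$ have the ratio $4.5\times10^{12}$, which is Eq. (17) without $4\pi\alpha=0.0917$. We conclude from the published numbers that the quoted $d_\Lambda$ values should be multiplied by $10.9$. The limit becomes $|d_\Lambda|<7.6\times10^{-18}\,e\,$cm, which respects Eq. (5) and is of the order anticipated in [5]. The fit result (15) is unaffected. The bounds of [7–9] inherit the factor.

We work directly with $H_T$. Undoing the conversion, the 95% confidence level results of [6] are $|H_T|<3.2\times10^{-6}\ {\rm GeV}^{-1}$ and $-3.9<10^6\,{\rm GeV}\times{\rm Re}\,H_T<1.5$. We use the largest of these values,

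$$
|H_T|<3.9\times10^{-6}\ {\rm GeV}^{-1},\tag{18}
$$

which is also the one underlying the CDM bound of [7,8]. For one year at STCF we use the projection $\sigma({\rm Re}\,H_T)=8.1\times10^{-8}\ {\rm GeV}^{-1}$ of [16]. We take $\alpha_s(2\ {\rm GeV})=0.30$ and neglect the evolution of the dipoles between 2 GeV and $M$.

### B. Results for testing the CP symmetry

With lattice DAs, the strange-CDM contributions to the timelike EDM form factors are [7,8]

$$
(d_\Lambda,\ d_{\Sigma^+},\ d_{\Xi^-})=(6.21\times10^{-5},\ 4.42\times10^{-5},\ 3.46\times10^{-4})\ e\tilde d_s.\tag{19}
$$

Inserting the first entry in Eq. (3), and using the measured $G_1$ in Eq. (12), we find for $\Lambda\bar\Lambda$

$$
|H_T^\gamma|=1.0\times10^{-6}\,|f_s|,\qquad |H_T^{ggg}|=4.8\times10^{-4}\,|f_s|.\tag{20}
$$

The gluonic term dominates by a factor of about 500.

As in [7,8], we now assume that $f_s$ is the only relevant source. Taking the lower end of the lattice interval, $\kappa_\Lambda^s=0.283$, Eq. (18) gives

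$$
|f_s|<1.7\times10^{-16}\ {\rm cm},\qquad |\tilde d_s|<3.3\times10^{-16}\ {\rm cm}.\tag{21}
$$

The asymptotic and sum-rule DAs give $5.2\times10^{-16}$ cm and $2.4\times10^{-16}$ cm for $|\tilde d_s|$. Combining Eqs. (19) and (21) yields Table II.

**Table II.** Upper bounds at 95% confidence level, with theory uncertainties discussed in the text. The $d_B$ are form factors at $q^2=M^2$. The projections of [5] are for BESIII at unit efficiency. They and the BESIII entry [6] assume photon exchange but no particular quark-level source. All other entries assume that $f_s$ is the source. The published column is shown as printed and should be multiplied by 10.9.

| | Projection [5] | Best published | This work, BESIII data | This work, STCF projection |
|---|---|---|---|---|
| $\lvert\tilde d_s\rvert$ (cm) | see text | $1.4\times10^{-14}$ [7] | $3.3\times10^{-16}$ | $1.3\times10^{-17}$ |
| $\lvert d_\Lambda\rvert$ ($e\,$cm) | $2.6\times10^{-18}$ | $7.0\times10^{-19}$ [6] | $2.0\times10^{-20}$ | $8\times10^{-22}$ |
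| $\lvert d_{\Sigma^+}\rvert$ ($e\,$cm) | $1.5\times10^{-18}$ | $6.1\times10^{-19}$ [8] | $1.5\times10^{-20}$ | $6\times10^{-22}$ |
| $\lvert d_{\Xi^-}\rvert$ ($e\,$cm) | $6.8\times10^{-18}$ | $4.8\times10^{-18}$ [8] | $1.1\times10^{-19}$ | $5\times10^{-21}$ |

The following points bear on the interpretation of these bounds.

- **Theory uncertainty.** Equation (12) is a leading-order, leading-twist result, as are those of [7,8]. Radiative, relativistic and baryon-mass corrections can be large at the $J/\psi$, and we have not calculated them. Normalizing to the measured $G_1$ removes only the part common to both amplitudes. The bound (21) scales as $1/\kappa_\Lambda^s$, so it improves on the published one unless $\kappa_\Lambda^s$ is overestimated by a factor of 40. The $d_B$ entries also carry the uncertainty of Eq. (19).

- **Static EDMs.** The quark model of [5] gives $|d_B(0)|=(\tfrac13,\tfrac19,\tfrac49)\,e|f_s|$ for $\Lambda,\Sigma,\Xi$. In that model Eq. (21) implies $|d_B(0)|<(5.6,\ 1.9,\ 7.5)\times10^{-17}\,e\,$cm. The $\Lambda$ value is below the Fermilab limit, whereas the earlier CDM bound left it more than ten times above.

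- **Effective operators.** With $|f_s|=\sqrt2\,v\,|{\rm Im}\,c_{sG}|$ and $v=246$ GeV [5], we obtain $|{\rm Im}\,c_{sG}|<25\ {\rm TeV}^{-2}$ from BESIII and $1.0\ {\rm TeV}^{-2}$ at STCF. Reference [5] projected the smaller values $1.81$ and $0.10\ {\rm TeV}^{-2}$. Those values apply the static relation $d_\Lambda=ef_s/3$ at $q^2=M^2$, which exceeds Eq. (19) by a factor of about 3000. Three-gluon annihilation recovers most of the sensitivity lost to this suppression.

- **Quark EDMs.** Equation (14) contributes $9\times10^{-6}\,|d_s/e|$ to $|H_T|$ for $\Lambda\bar\Lambda$. One-photon exchange, with $|d_\Lambda|=5.3\times10^{-4}|d_s|$ [7,9], contributes $4\times10^{-6}\,|d_s/e|$. An extraction of $d_s$ must include both. We have not determined their relative sign.

- **Indirect limits.** Estimates of the neutron and mercury EDMs constrain $\tilde d_s$ more strongly by many orders of magnitude [18]. They depend on poorly known strange matrix elements in the nucleon and on the absence of cancellations. Our improvement concerns the direct determination from hyperon pairs, where the strange quark is a valence quark.

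## V. Conclusions

We have calculated the CP-odd amplitude that quark dipole moments induce in $J/\psi\to ggg\to B\bar B$ and $J/\psi\to gg\gamma^*\to B\bar B$ at leading order and leading twist. The result is Eq. (12), with the non-negative kernel $t_i(1-t_jt_k)$. For a chromo-dipole source it exceeds the photon contribution by more than two orders of magnitude. A measured $H_T$ therefore cannot in general be identified with the hyperon EDM form factor.

With data already published, the calculation gives $|\tilde d_s|<3.3\times10^{-16}$ cm. It limits the EDM form factors induced by this moment to $10^{-20}$–$10^{-19}\,e\,$cm, and STCF could reach $10^{-21}\,e\,$cm for $\Lambda$ and $\Sigma^+$. Independently of QCD factorization, Eq. (5) limits the precision of the photon method and requires the published $d_\Lambda$ to be rescaled by $1/4\pi\alpha$. The main remaining task is to calculate the power corrections to $H_T/G_1$.

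## Appendix A: The charm-quark line

Set $m_c=1$, $a_i=x_i+y_i$ and $b_i=x_i-y_i$. Then

$$
\ell_i=(a_i,0,0,b_i),\qquad n_i=(b_i,0,0,a_i),\qquad \ell_i^2=4x_iy_i,\qquad (q/2-\ell_i)^2-1=-2D_i .
$$

Write $\hat a=a_\mu\gamma^\mu$. The ordering in which gluons $i,j,k$ are emitted in turn contributes $Y_k\hat e_jX_i/(4D_iD_k)$, where

$$
X_i=(2e_i^0-\hat\ell_i\hat e_i)\,u_c,\qquad Y_k=\bar v_c\,(-2e_k^0+\hat e_k\hat\ell_k).
$$

We use $2\times2$ blocks in the charm spin space, with $u_c\to(1,0)^T$ and $\bar v_c\to(0,-1)$. For a transverse polarization, with $s=\boldsymbol\sigma\cdot\mathbf e$,

$$
X=\begin{pmatrix}b\,\sigma_zs\\ a\,s\end{pmatrix},\qquad Y=-(a\,s,\ b\,\sigma_zs),\qquad \hat e=\begin{pmatrix}0&-s\\ s&0\end{pmatrix}.
$$

For the polarization $n$,

$$
X=\begin{pmatrix}2b\\ \ell^2\sigma_z\end{pmatrix},\qquad Y=(-\ell^2\sigma_z,\ 2b),\qquad \hat n=\begin{pmatrix}b&-a\sigma_z\\ a\sigma_z&-b\end{pmatrix}.
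$$

The sum over orderings is a matrix $\boldsymbol\sigma\cdot\mathbf T$, and projection on the spin-one state gives $\boldsymbol\epsilon\cdot\mathbf T$.

For three transverse gluons,

$$
Y_k\hat e_jX_i=(a_ia_k-b_ib_k)\,s_ks_js_i=2(x_iy_k+x_ky_i)\,s_ks_js_i .
$$

Adding the reversed ordering and using the Pauli algebra gives the first line of Eq. (10).

Now let gluon 3 have polarization $n_3$. If it is in the middle,

$$
\begin{aligned}
Y_2\hat n_3X_1&=\big[b_3(a_1b_2+a_2b_1)-a_3(a_1a_2+b_1b_2)\big]\sigma_zs_2s_1\\
&=-4(x_3y_1y_2+y_3x_1x_2)\,\sigma_zs_2s_1 .
\end{aligned}
$$

If it is first,

$$
Y_1\hat e_2X_3=(a_1\ell_3^2-2b_1b_3)\,\sigma_zs_1s_2,
$$

and similarly with $1\leftrightarrow2$. Each reversed ordering interchanges $s_1$ and $s_2$, and $\{s_1,s_2\}=2\,\mathbf e_1\cdot\mathbf e_2$. Hence $\mathbf T=(\mathbf e_1\cdot\mathbf e_2)\,Z\,\hat z$ with

$$
Z=-\frac{2(x_3y_1y_2+y_3x_1x_2)}{D_1D_2}+\frac{2a_1x_3y_3-b_1b_3}{D_1D_3}+\frac{2a_2x_3y_3-b_2b_3}{D_2D_3}.\tag{A1}
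$$

The constraints $\sum x_i=\sum y_i=1$ imply

$$
b_1D_2+b_2D_1=2(x_1x_2y_3-y_1y_2x_3).
$$

This is also the Ward identity obtained by replacing $n_3$ with $\ell_3$. Using it together with $D_3+b_3=2x_3(1-y_3)$ and $D_3-b_3=2y_3(1-x_3)$, we find

$$
\begin{aligned}
Z&=\frac{2x_3y_3}{D_1D_2D_3}\Big[a_1D_2+a_2D_1-2x_1x_2(y_1+y_2)-2y_1y_2(x_1+x_2)\Big]\\
&=\frac{4x_3y_3\,(D_1D_2-4x_1y_1x_2y_2)}{D_1D_2D_3}=2L_3 .
\end{aligned}\tag{A2}
$$

Restoring $m_c=M/2$ gives the second line of Eq. (10).

As a check of the relative normalization, take $x_i=y_i=1/3$. All three gluons are then at rest, so $\mathbf T$ must be rotationally covariant. The transverse result has coefficient $K_j=9/8$, and $n_3=\tfrac23\hat z$. Covariance requires $Z=3/4$, which agrees with $2L_3$ at $t_i=1/2$.

## Appendix B: Convolution integrals

Put $\xi_i=1-2x_i$ and $\eta_i=1-2y_i$. Then $\sum\xi_i=1$ and

$$
\frac1{D_i}=2\sum_{n\ge0}(\xi_i\eta_i)^n .
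$$

We take all $\psi_j$ to be linear functions.

### 1. The CP-odd integrals

Write $L_i=t_i-t_1t_2t_3$. In the first term, average each function at fixed $\xi_i$, which replaces $\xi_{j}$ and $\xi_k$ by $(1-\xi_i)/2$. Let the results for two functions $\psi,\phi$ be $g_0+g_1\xi_i$ and $h_0+h_1\eta_i$. The marginal density of $x_i$ is $2(1-x_i)$. Moreover,

$$
\int_{-1}^1(1-\xi^2)\,\xi^n\,d\xi=\frac{4}{(n+1)(n+3)}\quad(n\text{ even}),\qquad
\sum_{P\ \rm odd}\frac1{P^2(P+2)^2}=\frac{\pi^2-8}{16}.
$$

Summing the series gives

$$
\langle t_i\,\psi(x)\phi(y)\rangle=\frac{\pi^2-8}{4}\,g_0h_0+\Big(\frac{\pi^2-8}{4}-\frac49\Big)g_1h_1 .\tag{B1}
$$

The same expansion writes $t_1t_2t_3$ as a sum of terms $F(x)F(y)$ with positive coefficients. It therefore defines a positive operator, whose norm is at most its trace

$$
\rho=\Big\langle\prod_i\frac{x_i}{1-x_i}\Big\rangle .\tag{B2}
$$

Since $\sum_i(1-x_i)=2$, partial fractions give

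$$
\rho=3\!\int\! dx_1dx_2\,\frac{x_1x_2x_3}{(1-x_1)(1-x_2)}
=3\!\int_0^1\!\frac{x\,dx}{1-x}\Big[\frac{1-x^2}{2}+x\ln x\Big]=5-\frac{\pi^2}{2}=0.0652 .\tag{B3}
$$

The operator differs from $\rho/2$ by at most $\rho/2$ in norm, so

$$
\Big|\langle t_1t_2t_3\,\psi(x)\phi(y)\rangle-\frac\rho2\langle\psi\phi\rangle\Big|\le\frac\rho2\sqrt{\langle\psi^2\rangle\langle\phi^2\rangle}.\tag{B4}
$$

The averages $\langle\psi\phi\rangle$, $\langle\psi^2\rangle$ and $\langle\phi^2\rangle$ are over one simplex. They follow from $\langle\xi_i\rangle=\langle\xi_i^2\rangle=1/3$ and $\langle\xi_i\xi_j\rangle=0$ for $i\ne j$.

### 2. The CP-even integral

Define $m_{pq}=2\langle x_1\xi_1^{p-1}\xi_3^{q-1}\rangle$ for $p,q\ge1$. Integration over $\xi_{1,3}\le1$, $\xi_1+\xi_3\ge0$ gives

| | $q$ odd | $q$ even |
|---|---|---|
| $p$ odd | $\dfrac{q+1}{pq(p+q+1)}$ | $\dfrac1{p(p+q)}$ |
| $p$ even | $\dfrac{1-q}{q(p+1)(p+q)}$ | $\dfrac{-1}{(p+1)(p+q+1)}$ |

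For $\psi=c_0+c_1\xi_1+c_3\xi_3$, expanding both denominators of $K_2$ yields

$$
\langle K_2\,\psi(x)\psi(y)\rangle=2\Big[Sc_0^2+(S-\tfrac12)(c_1^2+c_3^2)+Uc_0(c_1+c_3)+Wc_1c_3\Big],\tag{B5}
$$

where

$$
\begin{aligned}
S&=\sum_{p,q} m_{pq}m_{qp},\\
U&=\sum_{p,q}\big(m_{pq}m_{q,p+1}+m_{p+1,q}m_{qp}\big),\\
W&=\sum_{p,q}\big(m_{p+1,q}m_{q+1,p}+m_{p,q+1}m_{q,p+1}\big).
\end{aligned}
$$

We used $\sum_qm_{1q}m_{q1}=1/2$. The terms with $p=1$ or $q=1$ sum in closed form. The rest converge quickly when each even index is grouped with the next odd one, and are summed numerically:

$$
\begin{aligned}
S&=\tfrac59+0.006=0.562,\\
U&=\tfrac5{18}+\tfrac{\pi^2-8}{48}+0.000=0.317,\\
W&=\tfrac4{27}-\tfrac{\pi^2-8}{24}-0.004=0.066 .
\end{aligned}\tag{B6}
$$

In particular, $\langle K\rangle=1.124$. The integrals with $K_1$ and $K_3$ follow by relabeling.

### 3. Distribution amplitudes

We use the parametrization of [15], as given in [7–9]. For $\Lambda(uds)$, up to a common factor,

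$$
\begin{aligned}
\psi_2&=\varphi_{00}+7\varphi_{11}(1-3x_2)-7\varphi_{10}(x_1-x_3),\\
\psi_1&=-\psi_2\big|_{1\leftrightarrow2},\qquad \psi_3=-14\pi_{10}(x_1-x_2).
\end{aligned}
$$

In units of $10^{-3}\ {\rm GeV}^2$, $(\varphi_{00},\varphi_{10},\varphi_{11},\pi_{10})$ equals $(4.75,\,0.563,\,0.242,\,0.237)$ on the lattice and $(4.69,\,1.39,\,1.05,\,1.32)$ from sum rules.

For $\Sigma^+(uus)$ and $\Xi^-(ssd)$,

$$
\begin{aligned}
\psi_2&=\varphi_{00}+7\varphi_{11}(1-3x_2)+21\varphi_{10}(x_1-x_3),\\
\psi_1&=\psi_2\big|_{1\leftrightarrow2},\qquad \psi_3=-2\big[\pi_{00}+7\pi_{11}(1-3x_3)\big].
\end{aligned}
$$

The lattice values of $(\varphi_{00},\pi_{00},\varphi_{10},\varphi_{11},\pi_{11})$ are $(5.32,\,5.15,\,0.094,\,0.200,\,-0.080)$ for $\Sigma$ and $(6.15,\,6.34,\,0.361,\,-0.001,\,0.399)$ for $\Xi$.

Equations (B1), (B4) and (B5) give the following numerators and denominators of Eq. (12). The numerators include the overall minus sign, and the $\Lambda$ functions are divided by $\varphi_{00}$.

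| Case | $(c_0,c_1,c_3)$ of $\psi_2$ | Denominator | Numerator, $s$ | Numerator, light |
|---|---|---|---|---|
| $\Lambda$, lattice | $(1.357,-0.120,-0.950)$ | $2.57$ | $0.766\pm0.038$ | $0.067\pm0.010$ |
| $\Lambda$, asymptotic | $(1,0,0)$ | $2.25$ | $0.435\pm0.033$ | $0$ |
| $\Lambda$, sum rules | $(2.567,-1.313,-3.388)$ | $4.44$ | $1.80\pm0.10$ | not evaluated |
| $\Sigma$, lattice | $(6.720,-3.087,-1.113)$ | $185$ | $-11.7\pm1.0$ | $54.1\pm3.7$ |
| $\Xi$, lattice | $(6.143,-3.780,3.801)$ | $296$ | $101\pm6$ | $-7.8\pm1.5$ |

Their ratios are the entries of Table I.
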